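\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdy}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Inflations and Minimal Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaco and Rubinstein showed that an ideal triangulation of the interior of a compact 3--manifold inflates to a triangulation of the manifold, and left open whether minimal triangulations arise in this way. We classify the inflations of a given ideal triangulation, show that the boundary triangulation can be prescribed, and determine the least size of an inflation. We then prove that every minimal triangulation of a $P^2$--irreducible, $\bdy$--irreducible, anannular 3--manifold is an inflation. The ideal triangulation cannot always be taken to be minimal: for a family of one-cusped hyperbolic manifolds, doing so wastes a definite fraction of the tetrahedra.
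\end{abstract}

\maketitle

\section{Introduction}

A compact 3--manifold $M$ with boundary can be described by a triangulation of $M$ or by an ideal triangulation of its interior. The first is the setting for normal surfaces with boundary and for Dehn filling by layering; the second is better suited to hyperbolic geometry. Jaco and Rubinstein pass from the first to the second by crushing \cite{JR0}, and back by inflation \cite{JR}. Their main result \cite[Theorems 4.3 and 4.4]{JR} is that a collection $\Lambda$ of frames in the vertex-linking surfaces of an ideal triangulation $\T^*$ yields an inflation with $|\T^*|+\mathcal C(\Lambda)$ tetrahedra, for an explicit number $\mathcal C(\Lambda)$. This bounds from above the least number $t(M)$ of tetrahedra in a triangulation of $M$. They leave open whether a minimal triangulation can always be obtained as an inflation. We prove that for anannular manifolds every minimal triangulation is one, and that their upper bound, minimized over all choices, equals $t(M)$.

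The closest earlier work is that of Bryant, Jaco and Rubinstein \cite{BJR}. They modify any triangulation of an orientable, irreducible, $\bdy$--irreducible, anannular manifold by crushing and then inflating; the second step may add more tetrahedra than the first removed. Minimal triangulations of the products $F\times I$ are built by inflating a cone point in \cite{JJST}. For a torus boundary, inflations are used to bound the complexity of Dehn fillings in \cite{JRST}, and Bryant \cite{Br} gives moves that shorten their frames. Our arguments use the dual language of simple spines \cite{Mat}. Simple polyhedra meeting the boundary in a trivalent graph are the skeleta of Martelli and Petronio \cite{MP,MP2}, and our surgery on spines follows the pattern of Matveev's proof that minimal spines are special. The new point is to carry the boundary graph through this surgery at no cost.

Section 2 fixes notation and proves two lemmas about graphs in surfaces. In Section 3 we describe triangulations with normal boundary, and crushing along that boundary, by a spine and a graph in $\bdy M$.

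Section 4 contains the main results. Theorem \ref{classify} describes all inflations of $\T^*$. Frames give only finitely many, whereas every triangulation of $\bdy M$ with one vertex in each component bounds an inflation. Nevertheless no inflation is smaller than the best one given by frames. Theorem \ref{main} says that if $M$ is $P^2$--irreducible and $\bdy$--irreducible, then every minimal triangulation has normal boundary, and only an essential annulus or M\"obius band can prevent it from being an inflation. When there is none, for instance when $M$ is the compact core of a cusped hyperbolic manifold or is hyperbolic with geodesic boundary, it follows that
\[
t(M)=\min_{\T^*,\,\Lambda}\bigl(|\T^*|+\mathcal C(\Lambda)\bigr).
\]

Section 5 gives three examples. First we deduce from Matveev's census of closed manifolds that the ten-tetrahedron inflation for the figure-eight knot is minimal, as conjectured in \cite[Section 4]{JR}; many other triangulations of this size appear in \cite{JRST}. The other two examples disprove natural strengthenings of Theorem \ref{main}. A manifold with an essential annulus can have a minimal triangulation that is an inflation. And there are one-cusped hyperbolic manifolds $M_j$ with $t(M_j)\le 28j+O(1)$ for which every inflation of a \emph{minimal} ideal triangulation has more than $30j$ tetrahedra.

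\section{Triangulations and spines}

Throughout, $M$ is a compact, connected PL 3--manifold, possibly nonorientable, whose boundary is nonempty and contains no sphere or projective plane. Triangulations and ideal triangulations are those of \cite{JR}; simplices need only be embedded on their interiors. We write $|\T|$ for the number of tetrahedra, and $t(M)$ and $t^*(M)$ for its minima over triangulations and over ideal triangulations. A triangulation is \emph{minimal-vertex} if it has one vertex in each boundary component and no others. Let $k$ be the number of boundary components and put
\[
h=k-\chi(\bdy M).
\]
A triangulation of $\bdy M$ has at least $2h$ triangles, with equality exactly when it has $k$ vertices.

A properly embedded annulus or M\"obius band is \emph{essential} if it is $\pi_1$--injective and not parallel into the boundary. We call $M$ \emph{anannular} if it contains neither.

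A compact polyhedron is \emph{closed simple} if the link of each point is a circle, a theta graph, or the complete graph $K_4$. Points of the last kind are \emph{vertices}, and $v(\cdot)$ counts them. Points of the last two kinds form the singular set $\Sigma$, and the components of its complement are \emph{regions}. A connected closed simple polyhedron is \emph{special} if it has a vertex and its regions are open disks. A \emph{proper simple} polyhedron in $M$ has the same local models in the interior, and near $\bdy M$ is the product of an interval with a graph whose points have valence $2$ or $3$.

A \emph{spine} is a polyhedron in the interior of $M$ having $M$ as a regular neighborhood; a \emph{simple spine} is one that is closed simple. Special spines are dual to ideal triangulations \cite[Chapter 1]{Mat}. Likewise the dual 2--skeleton $Q$ of a triangulation of $M$ is proper simple, has one vertex in each tetrahedron, and has contractible complementary components. Conversely, a proper simple polyhedron is dual to a triangulation if its singular edges, its regions and its complementary components are each either an open cell or a product (open cell in $\bdy M)\times[0,1)$.

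A graph in $\bdy M$, possibly with circle components, is \emph{filling} if every loop in its complement is null-homotopic in $\bdy M$. It is a \emph{cut graph} if it has no point of valence less than $2$ and its complement in each component of $\bdy M$ is a single open disk. A cut graph has Euler characteristic $-h$.

\begin{lem}\label{fill}
Suppose $G\subset\bdy M$ is filling.
\begin{enumerate}
\item $G$ contains a cut graph.
\item If $D$ is a disk with boundary transverse to $G$, then replacing $G\cap D$ by a tree meeting $\bdy D$ exactly in $G\cap\bdy D$ (by nothing, if this set is empty) gives a filling graph.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work in one component of $\bdy M$. Each boundary curve of a regular neighborhood $U$ of $G$ bounds a unique disk, and these disks are nested or disjoint. The complement of the maximal ones is connected and contains an essential loop, so it is a component of $U$. Thus some component of $G$ has only disks in its complement. Delete, one at a time, edges between distinct disks, and then prune free ends.

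(2) A loop missing the new graph can be pushed out of the interior of $D$ without crossing the tree. It then misses $G$.
\end{proof}

\begin{lem}\label{disk}
Suppose a nonempty finite set in the boundary of a disk is marked with signs $+$ and $-$, with $2m$ changes of sign around the boundary.
\begin{enumerate}
\item The positive points can be joined by one tree and the negative points by another, both of valence at most $3$, crossing transversely in $\max(m-1,0)$ points.
\item Suppose two forests meet the boundary in the positive and the negative points, respectively, have $r$ components in all, and cross transversely in $x$ points. Then $r+x\ge m+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Run a strand inward from each point, and merge neighboring strands of equal sign until the signs alternate. If $m\ge2$, cross the middle two of four consecutive strands and merge again. This lowers $m$ by one. When $m\le1$, stop.

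(2) This is clear if $m=0$. Otherwise choose $2m$ marked points with alternating signs. Let the positive and negative forests have $r^+$ and $r^-$ components. The subforest spanned by the $m$ chosen positive points has at most $r^+$ components. So it divides the disk into at least $m-r^++1$ parts, each containing a chosen negative point. Cut at the crossings, the negative forest has $r^-+x$ pieces, each lying in one part. Hence $r^-+x\ge m-r^++1$.
\end{proof}

\section{Crushing along the boundary}

Let $P$ be a closed simple polyhedron in the interior of a 3--manifold. Its regular neighborhood $X$ is the mapping cylinder of a local embedding $\bdy X\to P$. Write $\rho:X\to P$ for the projection, which is an $I$--bundle over each region.

A graph $G\subset\bdy X$ whose points have valence $2$ or $3$ is \emph{generic} if it satisfies two conditions. First, it misses the preimages of the vertices and meets $\rho^{-1}(\Sigma)$ transversely, at points of valence $2$; we call these \emph{passages}. Second, $\rho|G$ is injective except for finitely many transverse double points in regions, away from the trivalent points; we call these \emph{crossings}. Let $\tau(G)$ be the number of trivalent points, and define the \emph{weight}
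\[
w(P,G)=v(P)+\#\{\text{passages}\}+\#\{\text{crossings}\}.
\]
Let $Q(P,G)$ be the union of $P$ with the mapping cylinder of $\rho|G$. It is proper simple in $X$, its complement is $(\bdy X\setminus G)\times[0,1)$, and
\begin{equation}\label{count}
v(Q(P,G))=w(P,G)+\tau(G).
\end{equation}

Conversely, suppose $P$ is a closed simple subpolyhedron of a proper simple polyhedron $Q$. Then $P$ is a union of closures of regions of $Q$. For $X$ small, $G=Q\cap\bdy X$ is generic and $Q\cap X=Q(P,G)$. Indeed, at a vertex of $Q$ lying in $P$, the link in $P$ is one of the four subgraphs of $K_4$ listed below. When $Q$ is dual to a triangulation, $\bdy X$ is a normal surface, and the last two columns describe the tetrahedron about that vertex.

\medskip
\begin{center}\small
\begin{tabular}{llll}
link in $P$ & point of $(P,G)$ & edges missing $P$ & cell of $X$\\ \hline
$K_4$ & vertex of $P$ & none & truncated tetrahedron\\
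$K_4$ less an edge & passage & one edge & truncated prism\\
4--cycle & crossing & two opposite edges & quadrilateral block\\
3--cycle & trivalent point & sides of a face & triangular block
\end{tabular}
\end{center}
\medskip

Call a simple spine of $M$ \emph{reduced} if every simple closed curve in a region that has finite order in $\pi_1(M)$ bounds a disk in that region. Special spines are reduced.

\begin{lem}\label{build}
If $P$ is a reduced spine of $M$ and $\Gamma$ is a generic cut graph, then $Q(P,\Gamma)$ is dual to a minimal-vertex triangulation $\T(P,\Gamma)$ with $w(P,\Gamma)+2h$ tetrahedra.
\end{lem}

\begin{proof}
Put $Q=Q(P,\Gamma)$. Its $k$ complementary components, and the regions and singular edges that meet $\bdy M$, have the required product form. Let $c$ be a simple closed curve in any other region of $Q$. Its preimage in $\bdy M$ misses $\Gamma$, so $c^2$ is null-homotopic in $M$. Hence $c$ bounds a disk $D$ in a region of $P$. The two disks of $\bdy M$ over $D$ have boundaries missing $\Gamma$, and no component of $\Gamma$ lies in a disk. So $D$ misses $\rho(\Gamma)$. As $Q$ is not a sphere, the region is an open disk.

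Now $Q$ is connected and each region has connected frontier, so $\Sigma(Q)$ is connected. It contains a vertex because $\tau(\Gamma)=2h>0$, so no singular edge is a circle. The count is \eqref{count}.
\end{proof}

We recall the terms of \cite[Sections 2 and 3]{JR}. A triangulation has \emph{normal boundary} if the frontier of a small regular neighborhood of $\bdy M$ is normal. If there are no interior vertices, the closed complement $X$ of that neighborhood is made of the four kinds of cell in the table. The \emph{combinatorial product} is the union of the blocks, the trapezoids in which $X$ meets faces, and the segments in which it meets edges. There is a \emph{combinatorial crushing} along $\bdy M$ if this set is not all of $X$, each of its components is a product over a simply connected planar complex, and there is no cycle of truncated prisms. The truncated tetrahedra, glued through the chains of prisms, then form an ideal triangulation.

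\begin{lem}\label{dictionary}
For a minimal-vertex triangulation $\T$ of $M$, the following are equivalent:
\begin{enumerate}
\item $\T$ has normal boundary;
\item no interior face has more than one side in $\bdy M$;
\item $\T$ is dual to $Q(P,\Gamma)$, for a simple spine $P$ and a generic cut graph $\Gamma$.
\end{enumerate}
In this case there is a combinatorial crushing along $\bdy M$ if and only if $P$ is special, and it gives the ideal triangulation dual to $P$.
\end{lem}

\begin{proof}
In an interior face with two or three sides in $\bdy M$, the frontier of a neighborhood of $\bdy M$ contains a returning arc or a circle. So (1) implies (2).

Assume (2). Let $P$ be the union of the closed regions of the dual polyhedron $Q$ that are dual to interior edges. Each face has $0$, $2$ or $3$ sides meeting $P$, so $P$ is closed simple. The simplices missing $P$ are exactly those of $\bdy M$. Thus $\bdy X$ is the frontier of a regular neighborhood of $\bdy M$, which gives (1). In that neighborhood $Q$ is a product, which gives (3).

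Given (3), a singular edge of $Q(P,\Gamma)$ that misses $\bdy M$ lies in $P$, and at most one of its three sheets is outside $P$. This is (2).

Finally, the truncated tetrahedra surround the vertices of $P$, and the chains and cycles of prisms follow its singular edges and circles. The combinatorial product has one component for each region $R$ of $P$. That component is an $I$--bundle over the complex dual to the cells of $Q$ in $R$, which is a deformation retract of $R$. The conditions for crushing therefore say that $P$ is special, and the resulting gluings are dual to $P$.
\end{proof}

\section{Inflations and minimal triangulations}

\begin{defn}[\cite{JR}]
An \emph{inflation} of an ideal triangulation $\T^*$ is a minimal-vertex triangulation with normal boundary whose combinatorial crushing along $\bdy M$ exists and is $\T^*$.
\end{defn}

\subsection{Ordered frames}
Let $P$ be the special spine dual to $\T^*$, and identify $\bdy M$ with the vertex-linking surfaces. An edge $E$ of $\T^*$ ends at two vertices $E^\pm$ of these surfaces. Their dual 2--cells $D_E^\pm$ are the two polygons lying over the region dual to $E$.

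A collection of frames is a cut graph $\Lambda$ in the 1--skeleton of the vertex-linking surfaces. It is \emph{ordered} if, in each face of $\T^*$, the edges of $\Lambda$ in that face are given a linear order along the dual singular edge. Place one passage for each edge of $\Lambda$, in this order. Superimpose $D_E^+$ and $D_E^-$, marking the passages on their boundaries with $+$ and $-$ respectively, and let $2m_E$ be the number of sign changes. Define
\[
\sigma(\Lambda)=\sum_{E\text{ meeting }\Lambda}(m_E+1).
\]
The term for $E$ is at least the number of ends of $E$ on $\Lambda$, so $\sigma(\Lambda)$ is at least the number of vertices of $\Lambda$.

This is a closed form for the complexity of \cite{JR}, which is $2h$ plus the number of edges of $\Lambda$ plus the least number of crossings in their construction. They reduce a marked polygon to an alternating $2m$--gon and split that into alternating polygons with $m'+m''=m+1$, so they use $\max(m_E-1,0)$ crossings at $E$. Since $\Lambda$ has $h$ more edges than vertices, $\mathcal C(\Lambda)$ is the minimum of $3h+\sigma(\Lambda)$ over the orderings.

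\subsection{Classification of inflations}

\begin{thm}\label{classify}
Suppose $\T^*$ is an ideal triangulation of the interior of $M$, with dual spine $P$.
\begin{enumerate}
\item Up to isomorphism, the inflations of $\T^*$ are exactly the triangulations $\T(P,\Gamma)$, for $\Gamma$ a generic cut graph.
\item Every triangulation of $\bdy M$ with one vertex in each component is isotopic to the boundary of an inflation of $\T^*$.
\item The least number of tetrahedra in an inflation of $\T^*$ is
\[
|\T^*|+3h+\min_\Lambda\sigma(\Lambda)=|\T^*|+\min_\Lambda\mathcal C(\Lambda).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemmas \ref{build} and \ref{dictionary}. For (2), put the dual graph of the given triangulation in general position.

For (3), let $\Gamma$ be a generic cut graph with $p$ passages. No cycle of $\Gamma$ lies in a disk, so cutting at the passages leaves a forest, which has $p-h$ components. Let $r_E$ of them lie in $D_E^+\cup D_E^-$, with $x_E$ crossings there. Then
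\begin{equation}\label{size}
|\T(P,\Gamma)|=|\T^*|+3h+\sum_E(r_E+x_E).
\end{equation}

Given an ordered $\Lambda$, join its passages by the trees of Lemma \ref{disk}(1). Collapsing the trees recovers $\Lambda$, so the result is a generic cut graph. For it the sum in \eqref{size} equals $\sigma(\Lambda)$.

Conversely, given $\Gamma$, each passage determines an edge of a vertex-linking surface. Let $Z$ be the union of these edges. Replace $\Gamma$, in a slightly smaller copy of each $D_E^\pm$, by a star centered at $E^\pm$. By Lemma \ref{fill}(2) the result is filling. It is $Z$ with some edges repeated in parallel, so $Z$ is filling and contains a collection of frames $\Lambda$. Choose one passage of $\Gamma$ for each edge of $\Lambda$, and order $\Lambda$ by their positions. The marked points of $\Lambda$ at $E$ are then among those of $\Gamma$, and deleting points cannot add sign changes. Lemma \ref{disk}(2) gives $r_E+x_E\ge m_E+1$ for each $E$ meeting $\Lambda$. So the sum in \eqref{size} is at least $\sigma(\Lambda)$.
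\end{proof}

\subsection{Minimal triangulations}
In this subsection $M$ is $P^2$--irreducible and $\bdy$--irreducible. Its boundary components are then $\pi_1$--injective, and $M$ is aspherical, so $\pi_1(M)$ is torsion-free and not cyclic.

Call a proper simple polyhedron $Q\subset M$ \emph{admissible} if it contains a spine of $M$ and every loop in $M\setminus Q$ is null-homotopic in $M$. The dual polyhedron of any triangulation is admissible. To see the spine, take a forest $F$ of interior edges joining each interior vertex to $\bdy M$ by a unique path, and keep the dual cells of the simplices not in $\bdy M\cup F$.

Fix an admissible $Q$. A \emph{core} is a compact subpolyhedron of $Q$, in the interior of $M$, whose regular neighborhood is homeomorphic to $M$ and $\pi_1$--injective in $M$.

\begin{lem}\label{core}
There is a closed simple core $P$, with regular neighborhood $X$, such that $G=Q\cap\bdy X$ is filling and, for each simple closed curve $c$ in a region of $P$:
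\begin{enumerate}
\item $\rho^{-1}(c)$ is not parallel into $\bdy X$;
\item if $c$ is null-homotopic in $X$, then $\rho^{-1}(c)$ is an annulus which, together with two disjoint disks in $\bdy X$, bounds a ball.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that every core contains a closed simple core. Triangulate it, and take a minimal subcomplex $Y$ that is a core. It is not a point. No edge lies in exactly one triangle, since a collapse does not change the regular neighborhood. If an edge lay in no triangle, its dual disk would cut a ball off the regular neighborhood, and the part of $Y$ on the other side would be a smaller core. So every link in $Y$ is a nonempty subgraph of a circle, a theta graph or $K_4$, with all valences at least $2$. Such a subgraph is again homeomorphic to one of the three, so $Y$ is closed simple.

There are only finitely many closed simple subpolyhedra of $Q$. Hence some closed simple core $P$ contains no other core. A loop in $\bdy X\setminus G$ misses $Q$, so it is null-homotopic in $M$, therefore in $X$, and therefore in $\bdy X$. Thus $G$ is filling.

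Put $A=\rho^{-1}(c)$. Then $A$ cannot separate $X$ with one side homeomorphic to $X$ and $\pi_1$--injective in $X$, for the part of $P$ on that side would be a smaller core. This proves (1).

Suppose $c$ is null-homotopic. Each component of $\bdy A$ then bounds a disk in $\bdy X$. As $X$ contains no projective plane, $A$ is an annulus; call the disks $D_0$ and $D_1$. Suppose $D_0\subset D_1$. Push $A\cup D_0$ off $\bdy X$ along $D_0$. The resulting proper disk cuts off a ball containing $D_1$. What remains of $X$, together with the thin ball $D_0\times I$ swept out by the push, is one side of $A$. This side is homeomorphic to $X$ and $\pi_1$--injective, which is impossible. So the disks are disjoint, and irreducibility gives (2).
\end{proof}

The ball in (2) is $\rho^{-1}(P_c)$, where $P_c$ is the closure of one of the two sides of $c$ in $P$. We call the contractible polyhedron $P_c$ the \emph{plug} of $c$. Replacing a plug by a disk may create crossings, but the passages that disappear pay for them.

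\begin{lem}\label{plug}
For $P$ and $G$ as in Lemma \ref{core}, there are a reduced spine $P'$ of $X$ and a generic filling graph $G'$ with $w(P',G')\le w(P,G)$. If $P$ is not reduced and every component of $\Sigma(P)$ contains a vertex or the image of a passage, then the inequality can be made strict.
\end{lem}

\begin{proof}
Suppose $P$ is not reduced. Some null-homotopic curve $c$ bounds no disk in its region, so its plug meets $\Sigma(P)$. Take a regular neighborhood $U$ of $\Sigma(P)$ in $P$, missing $c$ and so thin that $G\cap\rho^{-1}(U)$ consists of one short arc for each passage. Follow a path from $c$ into $P_c$ until it first meets $U$, on a boundary curve $c'$ of a component $U_0$.

The curve $c'$ lies in $P_c$, so it is null-homotopic and has a plug. The side of $c'$ away from $c$ lies in $P_c$. If $P_{c'}$ were the other side, van Kampen's theorem would make $\pi_1(P)$ trivial. Hence $U_0\subset P_{c'}$.

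Identify the ball $\rho^{-1}(P_{c'})$ with $D^2\times I$, extending the $I$--bundle over $c'$, and replace $P_{c'}$ by $D^2\times\{1/2\}$. This gives a simple spine of $X$. If there are $s$ passages over $U_0$, then $G$ meets $\rho^{-1}(c')$ in at most $2s$ points. Replace $G$ in $D^2\times\{0,1\}$ by the two trees of Lemma \ref{disk}(1), or by nothing if there are no such points, and prune any free ends. By Lemma \ref{fill}(2) the new graph is filling. We have removed at least $s$ passages and all the vertices in $U_0$, and added at most $\max(s-1,0)$ crossings. So the weight does not increase, and it decreases if $U_0$ contains a vertex or $s>0$.

A simple closed curve in a region of the new spine can be isotoped off the new disk, so property (2) of Lemma \ref{core} persists. The singular set has fewer components. Repeating the operation, we reach a reduced spine.
\end{proof}

Choose a cut graph $\Gamma\subset G'$. Since $G$ also contains a cut graph, $\tau(G)\ge2h$. As $X$ is homeomorphic to $M$, Lemma \ref{build} and \eqref{count} give, for every admissible $Q$,
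\begin{equation}\label{chain}
t(M)\le w(P',\Gamma)+2h\le w(P,G)+2h\le w(P,G)+\tau(G)\le v(Q).
\end{equation}

\begin{thm}\label{main}
Suppose $M$ is $P^2$--irreducible and $\bdy$--irreducible, and $\T$ is a minimal triangulation of $M$. Then $\T=\T(P,\Gamma)$ for a reduced spine $P$ and a generic cut graph $\Gamma$; in particular, $\T$ is minimal-vertex and has normal boundary. Either $\T$ is an inflation, or $\rho^{-1}(c)$ is an essential annulus or M\"obius band for some simple closed curve $c$ in a region of $P$.

Hence, if $M$ is also anannular, every minimal triangulation of $M$ is an inflation of an ideal triangulation.
\end{thm}

For orientable $M$, the assertion about vertices is already in \cite{JR0}.

\begin{proof}
Let $Q$ be dual to $\T$, and take $P$, $X$ and $G$ from Lemma \ref{core}. Since $v(Q)=t(M)$, equality holds throughout \eqref{chain}. Each component of $\Sigma(P)$ contains a vertex of $Q$, which by the table is a vertex of $P$ or the image of a passage. By Lemma \ref{plug}, $P$ must be reduced. So we may take $P'=P$ and $\Gamma\subset G$, and we obtain
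\[
w(P,\Gamma)=w(P,G),\qquad \tau(G)=2h,\qquad P\text{ meets every tetrahedron.}
\]
By the second equality, $G\setminus\Gamma$ is a union of circle components of $G$. Such a circle projects to a closed path of singular edges of $Q$. At a vertex of $Q$ on that path it has a passage or a crossing, contrary to the first equality. So $G=\Gamma$.

Let $K$ be the subcomplex of simplices missing $P$. It contains $\bdy M$ and all vertices, and no tetrahedron. By the table, a face of $K$ gives one trivalent point of $G$ if it is in $\bdy M$, and two otherwise. As $\bdy M$ has at least $2h$ faces, it has exactly $2h$, and $K$ has no interior face. An interior edge of $K$ would now give a circle component of $G$, so there is none. An interior vertex would then give a sphere component of $\bdy X$, so there is none. Thus $K=\bdy M$. The complement of $X$ is a collar in which $Q$ is a product, and $\T=\T(P,\Gamma)$.

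If a simple closed curve $c$ in a region bounds no disk there, it has infinite order in $\pi_1(M)$, and $\rho^{-1}(c)$ is essential by Lemma \ref{core}(1). If there is no such curve, all regions are open disks, so $\Sigma(P)$ is connected. It is not a circle, because $\pi_1(M)$ is not cyclic. Then $P$ is special, and $\T$ is an inflation by Theorem \ref{classify}.
\end{proof}

\begin{cor}\label{formula}
If $M$ is $P^2$--irreducible, $\bdy$--irreducible and anannular, then
\[
t(M)=\min_{\T^*,\,\Lambda}\bigl(|\T^*|+\mathcal C(\Lambda)\bigr),
\]
and
\[
t^*(M)+4k-6\chi(M)\le t(M)\le 4t^*(M)+4k-5\chi(M).
\]
\end{cor}

\begin{proof}
The equality combines Theorems \ref{classify} and \ref{main}. An ideal triangulation $\T^*$ has $e=|\T^*|+\chi(M)$ edges. So $\Lambda$ has at most $2e$ vertices and $2e+h$ edges. Each edge of $\Lambda$ gives two marked points, whence $\sum m_E\le 2e+h$. Therefore $k\le\sigma(\Lambda)\le3e+h$. Now substitute $h=k-2\chi(M)$ in Theorem \ref{classify}(3).
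\end{proof}

The upper bound needs only the construction of \cite{JR}; compare \cite{JRST} for a torus boundary. We do not claim that its constants are best possible.

Neither $\bdy$--irreducibility nor the condition on annuli can be dropped. Every inflation has at least $1+3h+k$ tetrahedra, which is $5$ for one boundary torus and $9$ for two. But the solid torus has a triangulation with one tetrahedron, and $S^1\times S^1\times I$ has one with six.

\section{Examples}

The first two examples use the following observation.

\begin{lem}\label{cycle}
Suppose $\bdy M$ is an incompressible torus, $\T=\T(P,\Gamma)$, and $\mu$ is a slope. Then $\Gamma$ contains a cycle $\gamma$, of slope other than $\mu$, with $w(P,\gamma)\le|\T|-3$.
\end{lem}

\begin{proof}
Here $\Gamma$ is a theta graph, its three cycles have distinct slopes, and $w(P,\Gamma)=|\T|-2$. Suppose a cycle had no passage and took part in no crossing. It would project to a simple closed curve in a region. The other lift of that curve would miss $\Gamma$, so the cycle would be null-homotopic in $M$, which is impossible. Hence at least two edges of $\Gamma$ carry a passage or a crossing. Deleting either lowers the weight, and one of the two resulting cycles has slope other than $\mu$.
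\end{proof}

\medskip\noindent{\bf Example. The figure-eight knot.}
Let $N$ be its exterior. An inflation with ten tetrahedra is constructed in \cite[Section 5]{JR}. In our terms it comes from a special spine $P_0$ with two vertices, and a meridian $\mu$ and longitude $\lambda$ meeting once, with the intersection resolved into two trivalent points. The curve $\mu$ has one passage, $\lambda$ has four, and the only crossing is of $\lambda$ with itself.

\begin{thm}\label{ten}
$t(N)=10$.
\end{thm}

\begin{proof}
Suppose $t(N)\le9$. By Theorem \ref{main} and Lemma \ref{cycle}, there are a simple spine $P$ and a non-meridional curve $\gamma$ with $w(P,\gamma)\le6$. In the Dehn filling along $\gamma$, the union of $Q(P,\gamma)$ and a meridian disk is a closed simple polyhedron with at most six vertices whose complement is an open ball. By Matveev's census, a closed orientable irreducible manifold containing such a polyhedron is spherical, Euclidean or Nil \cite[Chapter 2]{Mat}; see also \cite{Mar}. But every non-meridional filling of $N$ is irreducible and is hyperbolic, Seifert fibered over a hyperbolic orbifold, an Anosov torus bundle, or a non-geometric graph manifold \cite[Chapter 4]{Th}. This is a contradiction.
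\end{proof}

\medskip\noindent{\bf Example. A composite knot.}
The exterior of a composite knot contains an essential annulus, so the next result shows that the last statement of Theorem \ref{main} has no converse for individual triangulations.

\begin{thm}
The exterior $M$ of the connected sum of two figure-eight knots has a minimal triangulation that is an inflation.
\end{thm}

\begin{proof}
{\bf Step 1.} \emph{There is an inflation with $23$ tetrahedra.}
Glue two copies of $N$ along annular neighborhoods of $\mu$. The two copies of $Q(P_0,\mu)$ form a reduced spine $P$ of $M$ with six vertices. One region is an annulus $R$ and the others are disks. Cut both copies of $\lambda$ at $\mu$, and join the ends by two arcs across $R$, one on each side, whose projections are disjoint, parallel and close together. Add a nearby parallel of $\mu$ in one copy of $N$, and resolve the 4--valent point. This cut graph $\Gamma$ has $4+4+4+1$ passages and two crossings. So $|\T(P,\Gamma)|=6+13+2+2=23$.

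The thin strip of $R$ between the two arcs is dual to an edge $xy$ of degree four, lying in four distinct tetrahedra. They form an octahedron with equator $p,q,r,s$, labeled so that its only edges in $\bdy M$ are $xp$ and $yr$. Retriangulate it with diagonal $qs$ in place of $xy$. The four new faces have no side in $\bdy M$, so the boundary remains normal by Lemma \ref{dictionary}.

The component of the combinatorial product over $R$ consisted of the trapezoids in the faces $xyp$ and $xyr$. These faces are gone, and only a segment of the edge $yp=xr$ remains. The edge $qs$ contributes one new segment, and the other components are unchanged. So all regions of the new spine are disks, and the new triangulation is an inflation.

{\bf Step 2.} \emph{A minimal triangulation $\T$ that is not an inflation has at least $23$ tetrahedra.}
Write $\T=\T(P,\Gamma)$ and take $c$ as in Theorem \ref{main}, in general position with respect to $\rho(\Gamma)$. An essential annulus in a knot exterior is a decomposing or a cabling annulus, and cable knots are prime \cite{BZ}. An essential M\"obius band would also exhibit the knot as a cable. So $\rho^{-1}(c)$ is a meridional annulus, splitting $M$ into two copies $N_1,N_2$ of $N$.

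Take a non-meridional $\gamma$ from Lemma \ref{cycle}. It contains a spanning arc of each annulus $F_i=N_i\cap\bdy M$. The complement of $Q(P,\gamma)$ in $N_i$ is $(F_i\setminus\gamma)\times[0,1)$, whose loops are null-homotopic in $N_i$. Also $P\cap N_i$, less a collar of $c$, is a spine of $N_i$. So $Q(P,\gamma)\cap N_i$ is admissible, and has at least ten vertices by \eqref{chain} and Theorem \ref{ten}. Thus $|\T|-3\ge w(P,\gamma)\ge20$.

Therefore either every minimal triangulation is an inflation, or the inflation of Step 1 is minimal.
\end{proof}

We do not know exactly which manifolds with essential annuli have a minimal triangulation that is an inflation.

\medskip\noindent{\bf Example. Minimal ideal triangulations do not suffice.}
One would like to restrict the minimum in Corollary \ref{formula} to minimal ideal triangulations. This fails by a linear amount. We use the fact, familiar from the census \cite{FGGTV}, that a manifold may have two different decompositions into regular ideal tetrahedra.

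\begin{thm}\label{gap}
There are a constant $d$ and compact cores $M_j$, $j\ge1$, of orientable one-cusped hyperbolic 3--manifolds, such that $t^*(M_j)=20j$, every inflation of a minimal ideal triangulation of $M_j$ has at least $30j+3$ tetrahedra, and $t(M_j)\le28j+d$.
\end{thm}

\begin{proof}
{\bf Step 1.} \emph{The manifolds.}
Let $\omega=e^{2\pi i/3}$ and $\OO=\Z[\omega]$. Let $\F$ be the $PGL_2(\OO)$--invariant tessellation of $\mathbb H^3$ by regular ideal tetrahedra, whose link at $\infty$ is the equilateral tiling with vertex set $\OO$. By \cite{Ri,Th}, $\Pi=\pi_1(N)$ is generated in $PSL_2(\OO)$ by
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-\omega&1\end{pmatrix}.
\]
The quotient $\F/\Pi$ has two tetrahedra. The stabilizer of $\infty$ is generated by the meridian $A$ and the longitude $z\mapsto z+2\sqrt{-3}$.

Let $\phi:\Pi\to\Z$ be the abelianization, with $\phi(A)=1$, and let $\psi:\Pi\to SL_2(\mathbb F_4)$ be reduction modulo $2$. The involutions $\psi(A),\psi(B)$ have a product of trace $\omega$, hence of order $5$. So $\psi(\Pi)$ is dihedral of order $10$, and $C=ABA^{-1}B^{-1}$ maps to a generator of its rotations. On $\Pi_2=\phi^{-1}(2\Z)$ we get a surjection
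\[
(\phi/2,\psi):\Pi_2\to\Z\times\Z/5
\]
sending $A^2$ to $(1,0)$, $C$ to $(0,1)$, and the longitude to $0$. Let $\widetilde W$, $W$ and $M_j$ be the covers of $N$ given by the preimages of $0$, $\langle(1,0)\rangle$ and $\langle(j,1)\rangle$. Thus $\widetilde W$ covers both $W$ and $M_j$.

The cover $M_j$ has degree $10j$. Its cusp lattice at $\infty$ is $10j\Z+2\sqrt{-3}\,\Z$, which also has index $10j$, so there is one cusp. The cover $W$ has degree $10$ and group $H=\ker\psi$. It has five cusps, represented by the points $C^i(\infty)$, which reduce modulo $2$ to the five points of $\mathbb P^1(\mathbb F_4)$.

{\bf Step 2.} \emph{The lower bound.}
Straighten the tetrahedra of any ideal triangulation of $M_j$ by sending their lifted vertices to the corresponding parabolic fixed points. The signed volumes add up to the volume of $M_j$ \cite{Fr}, which is that of $20j$ regular ideal tetrahedra. Only regular ideal tetrahedra have maximal volume \cite[Chapter 7]{Th}. So $t^*(M_j)=20j$, and in a minimal ideal triangulation every tetrahedron straightens to a positively oriented regular one.

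The $80j$ triangles of the vertex-linking torus then develop in $\mathbb C$ as positively oriented equilateral triangles of a common side length. Their total area is the area $20\sqrt3\,j$ of the cusp torus, so that length is $1$. A frame carries the homology of the torus, so it contains a simple cycle whose translation has nonzero real part. That cycle has at least $10j$ vertices. Hence $\sigma(\Lambda)\ge10j$, and Theorem \ref{classify}(3) gives the bound $30j+3$.

{\bf Step 3.} \emph{Short paths in a second triangulation of $W$.}
Let $\F'$ be the image of $\F$ under $z\mapsto z/2$. It is preserved by every element of $SL_2(\OO)$ whose lower left entry is divisible by $2$, and so by $H$. Comparing volumes, $\F'/H$ is an ideal triangulation of $W$ with $20$ tetrahedra. We claim that its five vertex-linking tori contain closed edge paths representing the elements $C^iA^2C^{-i}$, of total length $8$, such that no ideal edge has both ends on these paths.

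For $1\le i\le4$, write $C^i(\infty)=p/q$ in lowest terms. Then $q$ is prime to $2p$, so some $g\in SL_2(\OO)$ with lower left entry divisible by $2$ has $g(0)=p/q$. The element $g^{-1}C^iA^2C^{-i}g$ fixes $0$ and is conjugate to $A^2$ in $PSL_2(\OO)$. So it is $z\mapsto z/(2\ve z+1)$ for a unit $\ve$. It takes $\infty$ to $1/(2\ve)$, and $0,\infty,1/(2\ve)$ span a face of $\F'$. This gives a path of length one. The ideal edge at its vertex has its other end at $g(\infty)$, which lies in the cusp of $\infty$.

For $i=0$, use the path of length four through the points $z_l=(l+\omega)/2$, $l\in\Z$. These fractions are in lowest terms, so the edges from $\infty$ to $z_l$ have both ends in the cusp of $\infty$. They are therefore different from the four ideal edges above. Suppose one of them had both ends on this path. Then some $f=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\equiv I\pmod 2$ in $SL_2(\OO)$ would have $f(z_l)=\infty$ and $f(\infty)=z_{l'}$. So for some unit $\ve$,
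\[
\gamma=2\ve,\qquad \alpha=\ve(l'+\omega),\qquad \delta=-\ve(l+\omega).
\]
Modulo $4$ we have $\alpha\delta\equiv1$ and $(\alpha-1)(\delta-1)\equiv0$, so $\ve(l'-l)=\alpha+\delta\equiv2$. Since $l'-l$ is a rational integer, this forces $\ve\equiv1\pmod2$. But then $\alpha\equiv l'+\omega\not\equiv1\pmod2$. This contradiction proves the claim.

{\bf Step 4.} \emph{Transfer to $M_j$.}
All bounds $O(1)$ below are independent of $j$, and we may assume $j$ is large. Two ideal triangulations of a manifold, each with at least two tetrahedra, are related up to isotopy by 2--3 and 3--2 moves; this is the Matveev--Piergallini theorem \cite{Mat,Am}. Fix such a sequence from $\F/H$ to $\F'/H$, and lift it to ideal triangulations $\widetilde\T_0,\dots,\widetilde\T_n$ of $\widetilde W$. Each move lifts to a periodic family of moves on disjoint sets of tetrahedra.

Give every tetrahedron of every $\widetilde\T_i$ an integer height, raised by one by the deck transformation $(1,0)$. For $\widetilde\T_0$, make the height invariant under $(0,1)$. By periodicity, tetrahedra that share a face or take part in the same move have heights differing by $O(1)$.

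For each $i$, the manifold $M_j$ has an ideal triangulation consisting of a copy of a block of $\widetilde\T_i$ and $O(1)$ other tetrahedra. Here a block means all tetrahedra with heights in an interval of length $j-O(1)$, with the face pairings among them. For $i=0$ this holds because the tetrahedra of heights $1,\dots,j$ form a fundamental domain for $\langle(j,1)\rangle$. To pass from $i$ to $i+1$, perform those lifts of the next move that lie in the block, and shorten the interval by $O(1)$. For $i=n$ we obtain an ideal triangulation $\T_j^*$ with $20j+O(1)$ tetrahedra.

The vertex-linking surfaces of $\widetilde\T_n$ are five periodic cylinders, and the paths of Step 3 lift to a line along each. Cut each cylinder along two essential edge cycles, at bounded distance from the ends of the block and far enough inside that the stars of all vertices between them lie in the block. We get five disjoint annuli in the vertex-linking torus of $\T_j^*$, covering all but $O(1)$ triangles.

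Let $Z$ consist of the edges of the lines in these annuli, together with all edges not interior to the annuli. A loop missing $Z$ lies in one triangle, or lies in one annulus and misses a spanning path. So $Z$ is filling, and contains a frame $\Lambda$, which we order arbitrarily. It has at most $8j+O(1)$ vertices. By Step 3, the edges of the lines give marked points of only one sign at each ideal edge. There are $O(1)$ further marked points, and each raises $\sum m_E$ by at most one. Hence $\sigma(\Lambda)\le8j+O(1)$, and Theorem \ref{classify} gives an inflation of $\T_j^*$ with at most $28j+O(1)$ tetrahedra.
\end{proof}

\end{document}
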